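\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Projections onto Helson matrices]{A row, a diagonal, and projections onto Helson matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brevig and Miheisi proved that averaging projections onto Helson matrices with non-negative multiplicative weights are unbounded on the Schatten class $\cS_q$ for $1\le q<\infty$, $q\neq2$. We give a short proof of their theorem that tests the projection only on matrix units, a row of ones and a diagonal of ones. The same idea then shows that, for these $q$, there is no bounded projection of any kind from $\cS_q$ onto its subspace of Helson matrices.
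\end{abstract}

\maketitle

\section{Introduction}

A \emph{Helson matrix} is a matrix of the form $(\varrho_{mn})_{m,n\ge1}$, whose entries depend only on the product of the indices. Let $\cS_q$ be the Schatten class on $\ell^2(\mathbb N)$. Its norm $\|\cdot\|_q$ is the $\ell^q$ norm of the singular values. A weight $\Phi$ on $\mathbb N\times\mathbb N$ with
\begin{equation}\label{eq:sum}
  \sum_{mn=k}\Phi(m,n)=1\qquad(k\ge1)
\end{equation}
defines a projection onto the Helson matrices,
\[
  \cP_\Phi A=(\varrho_{mn})_{m,n\ge1},\qquad
  \varrho_k=\sum_{mn=k}\Phi(m,n)A_{m,n}.
\]
The weight is \emph{multiplicative} if $\Phi(1,1)=1$ and $\Phi(mm',nn')=\Phi(m,n)\Phi(m',n')$ whenever $mn$ and $m'n'$ are coprime. The main example is $\Phi(m,n)=1/d(mn)$, where $d(k)$ is the number of divisors of $k$. It gives the orthogonal projection $\cP$ of $\cS_2$ onto the Hilbert--Schmidt Helson matrices.

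\begin{theorem}[Brevig and Miheisi {\cite[Theorems 1 and 2]{BM}}]\label{thm:A}
Let $\Phi$ be a non-negative multiplicative weight satisfying \eqref{eq:sum}, and let $1\le q<\infty$, $q\ne2$. Then $\cP_\Phi$ is unbounded on $\cS_q$. In particular, $\cP$ is unbounded on $\cS_q$.
\end{theorem}

\subsection*{Previous work}
For ordinary Hankel matrices, Peller showed that the orthogonal projection is bounded on $\cS_q$ for $1<q<\infty$, and suitable weighted projections are bounded on $\cS_1$; see \cite[Ch.~6.5]{Peller}. Theorem~\ref{thm:A} shows that Helson matrices behave differently.

The only earlier proof of Theorem~\ref{thm:A} that we know of is the one in \cite{BM}. Its main lemma says that every non-negative weighted averaging projection onto Hankel matrices has $\cS_q$ norm at least $1+\eta_q$, with $\eta_q>0$ independent of the weight. The lemma is proved by computing the singular values of four one-parameter families of $3\times3$ matrices and carrying out one minimax argument for $q<2$ and another for $q>2$. The gain $1+\eta_q$ is then amplified by writing $\ell^2(\mathbb N)$ as a tensor product over the primes and showing that $\cP_\Phi$ and the Schatten norm respect this decomposition.

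\subsection*{What is new}
Section~\ref{sec:A} gives a direct proof of Theorem~\ref{thm:A} in full. It needs no result on Hankel matrices, no tensor products and no optimization, and it treats $q<2$ and $q>2$ together. The only norms computed are those of rows, columns and diagonals.

Section~\ref{sec:B}, which is not needed for Theorem~\ref{thm:A}, uses the same idea to remove all hypotheses on the projection. As far as we know, the resulting statement is new.

\begin{theorem}\label{thm:B}
Let $1\le q<\infty$, $q\ne2$. There is no bounded linear projection from $\cS_q$ onto the subspace of Helson matrices in $\cS_q$.
\end{theorem}

\subsection*{Sources of the ideas}
A Helson matrix supported on products of two primes can contain the same numbers both as a row and as a diagonal. This observation comes from the matrix embedding of Brevig and Perfekt \cite[Theorem~1 and Corollary~3]{BP}, who used it to study weak product spaces. Step~1 below is a scalar version of the amplification over primes in \cite{BM,OS}. The averaging over signs in Section~\ref{sec:B} is a classical device; compare \cite{Rudin} and \cite[Proposition~1.c.8]{LT}.

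\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

Call a list of distinct positions in a matrix \emph{aligned} if they all lie in one row or all lie in one column. Call it \emph{scattered} if no two of them share a row or a column. We use two basic facts.
\begin{enumerate}
\item[(i)] Suppose that the non-zero entries of $A$ are $x_1,\dots,x_N$. If their positions are aligned, then $\|A\|_q=\|x\|_{\ell^2}$. If they are scattered, then $\|A\|_q=\|x\|_{\ell^q}$.
\item[(ii)] Deleting rows and columns does not increase $\|\cdot\|_q$.
\end{enumerate}
In (i), the non-zero singular values are the single number $\|x\|_{\ell^2}$ in the first case and $|x_1|,\dots,|x_N|$ in the second. Fact (ii) holds because multiplying by orthogonal projections does not increase singular values.

Let $E_{m,n}$ be the matrix units and put $H_k=\sum_{mn=k}E_{m,n}$. The $d(k)$ ones in $H_k$ are scattered, so
\[
  \cP_\Phi E_{m,n}=\Phi(m,n)H_{mn},\qquad \|H_k\|_q=d(k)^{1/q}.
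\]

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that $\|\cP_\Phi A\|_q\le C\|A\|_q$ for all finitely supported $A$. Fix $c>0$ so small that $2^{1/q}(1-c)>1$.

\emph{Step 1: matrix units.} If $k$ is a product of distinct primes, then
\[
  \prod_{p\mid k}\bigl(2^{1/q}\Phi(1,p)\bigr)
  =d(k)^{1/q}\Phi(1,k)=\|\cP_\Phi E_{1,k}\|_q\le C.
\]
Hence $\Phi(1,p)>1-c$ for only finitely many primes $p$. Testing on $E_{k,1}$ gives the same for $\Phi(p,1)$. Since $\Phi(1,p)+\Phi(p,1)=1$, both numbers are at least $c$ for all but finitely many primes.

\emph{Step 2: a row and a diagonal.} Take $2N$ distinct primes $a_1,\dots,a_N,b_1,\dots,b_N$ outside this finite set, and put
\[
  R=\sum_{j=1}^N E_{1,a_jb_j},\qquad D=\sum_{j=1}^N E_{a_j,b_j}.
\]
By (i), $\|R\|_q=N^{1/2}$ and $\|D\|_q=N^{1/q}$. By multiplicativity,
\[
  \Phi(1,a_jb_j)=\Phi(1,a_j)\Phi(1,b_j)\ge c^2,\qquad
  \Phi(a_j,b_j)=\Phi(a_j,1)\Phi(1,b_j)\ge c^2 .
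\]
So each of $\cP_\Phi R$ and $\cP_\Phi D$ has the form $\sum_j x_jH_{a_jb_j}$ with all $x_j\ge c^2$. The first row of such a matrix has the non-zero entries $x_1,\dots,x_N$. Its submatrix with rows $a_1,\dots,a_N$ and columns $b_1,\dots,b_N$ is $\operatorname{diag}(x_1,\dots,x_N)$. By (i) and (ii), both images therefore have norm at least $c^2\max(N^{1/2},N^{1/q})$. Thus
\[
  c^2\max(N^{1/2},N^{1/q})\le C\min(N^{1/2},N^{1/q}),
\]
which is false for large $N$ because $q\ne2$.
\end{proof}

\begin{remark}
For the orthogonal projection $\cP$, Step~1 is unnecessary and squares of primes suffice. Let $p$ run over $N$ primes. The row $R=\sum_pE_{1,p^2}$ and the diagonal $D=\sum_pE_{p,p}$ have the same image $\frac13(R+D+R^{\mathsf T})$. By (ii), its norm is at least $\frac13\max(\|R\|_q,\|D\|_q)$. Hence $\|\cP\|_{\cS_q\to\cS_q}\ge\frac13N^{|1/2-1/q|}$ for every $N$.
\end{remark}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

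Put $\delta=|1/2-1/q|>0$ and let $1/q+1/q'=1$. We use H\"older's inequality
\[
  |\langle X,Y\rangle|\le\|X\|_q\|Y\|_{q'},\qquad
  \langle X,Y\rangle=\operatorname{Tr}(XY^*),
\]
where $\|\cdot\|_\infty$ is the operator norm. Fact (i) holds for this norm as well.

Suppose that $Q$ is a projection of norm $C<\infty$ from $\cS_q$ onto the Helson matrices in $\cS_q$. The Helson matrix $QE_{m,n}$ has the same entry at all positions $(u,v)$ with $uv=mn$. Call this entry $w(m,n)$. Comparing the $(1,k)$ entries in $QH_k=H_k$ gives
\begin{equation}\label{eq:wsum}
  \sum_{mn=k}w(m,n)=1\qquad(k\ge1).
\end{equation}
If $mn=k$, then $d(k)|w(m,n)|=|\langle QE_{m,n},H_k\rangle|\le Cd(k)^{1/q'}$, so
\begin{equation}\label{eq:single}
  |w(m,n)|\le C\,d(mn)^{-1/q}.
\end{equation}
The comparison of a row with a diagonal now takes the following form.

\begin{lemma}
Let $(m_j,n_j)_{j=1}^N$ and $(u_j,v_j)_{j=1}^N$ be two lists of positions with $m_jn_j=u_jv_j$ for every $j$. If $q>2$, assume that the first list is scattered and the second is aligned. If $q<2$, assume that the first is aligned and the second is scattered. Then
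\[
  \sum_{j=1}^N|w(m_j,n_j)|\le CN^{1-\delta}.
\]
\end{lemma}

\begin{proof}
Choose $\theta_j$ of modulus one with $\theta_jw(m_j,n_j)=|w(m_j,n_j)|$. For $\varepsilon\in\{-1,1\}^N$ put
\[
  X_\varepsilon=\sum_j\varepsilon_j\theta_jE_{m_j,n_j},\qquad
  Y_\varepsilon=\sum_j\varepsilon_jE_{u_j,v_j}.
\]
We have $\langle QE_{m_j,n_j},E_{u_j,v_j}\rangle=w(m_j,n_j)$, and averaging over $\varepsilon$ removes the cross terms. Therefore
\[
  \sum_j|w(m_j,n_j)|=2^{-N}\sum_\varepsilon\langle QX_\varepsilon,Y_\varepsilon\rangle
  \le C\max_\varepsilon\|X_\varepsilon\|_q\|Y_\varepsilon\|_{q'}.
\]
By (i), the product of norms is $N^{1/q}N^{1/2}$ if $q>2$ and $N^{1/2}N^{1/q'}$ if $q<2$. In both cases it equals $N^{1-\delta}$.
\end{proof}

We now show that these bounds make $w$ too small to satisfy \eqref{eq:wsum}.

\subsection*{The case $q>2$}
Fix an integer $r\ge2$ and distinct primes $p_1,\dots,p_N$. For each $i$ with $0<i<r$, the list $(p_j^i,p_j^{r-i})_j$ is scattered and has the same products as the aligned list $(1,p_j^r)_j$. Average \eqref{eq:wsum} over $k=p_1^r,\dots,p_N^r$. Using \eqref{eq:single} for $i\in\{0,r\}$ and the lemma for $0<i<r$, we obtain
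\[
  1\le\frac1N\sum_{i=0}^r\sum_{j=1}^N|w(p_j^i,p_j^{r-i})|
  \le 2C(r+1)^{-1/q}+(r-1)CN^{-\delta}.
\]
Letting $N\to\infty$ and then $r\to\infty$ gives a contradiction.

\subsection*{The case $q<2$}
Take $3N$ distinct primes $a_i,b_j,c_l$, with indices in $\mathbb Z/N\mathbb Z$, and consider the $N^2$ integers
\[
  k=a_ib_jc_l\qquad\text{with } i+j+l=0.
\]
Each has eight ordered factorizations, one of each of the types
\[
  (f,k/f)\quad\text{and}\quad(k/f,f),\qquad f=1,\ a_i,\ b_j,\ c_l.
\]
We claim that, for each type, the sum of $|w|$ over its $N^2$ positions is at most $CN^{2-\delta}$.

For $f=1$ or $f=a_i$, first fix $i$. This leaves $N$ integers $k$, among which each value of $j$ and each value of $l$ occurs exactly once. Hence the positions $(a_ib_j,c_l)$ are scattered. Since $f$ is now fixed, the positions $(f,k/f)$ are aligned, and so are the positions $(k/f,f)$. The lemma bounds the sum of $|w|$ over either aligned list by $CN^{1-\delta}$. Summing over $i$ proves the claim for these four types. The other four follow by cyclically permuting the three families of primes.

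Summing \eqref{eq:wsum} over the $N^2$ integers now gives $N^2\le8CN^{2-\delta}$, which is false for large $N$. This proves Theorem~\ref{thm:B}. \qed

\end{document}
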